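# TANGENTS TO SUBSOLUTIONS: SHARP CRITERIA FOR UNIQUENESS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson introduced tangents for subsolutions of cone subequations with finite Riesz characteristic $p$. They showed that in many convex cases every tangent is a multiple of the Riesz kernel (strong uniqueness). We settle the uniqueness questions for all convex cone subequations invariant under a group transitive on the sphere. Tangents are always homogeneous, and they are unique if $p\neq2$. Strong uniqueness is equivalent to an algebraic condition, and every exception comes from a Hopf fibration.

We then remove convexity. Tangents always exist. For subequations defined by real, complex or quaternionic eigenvalues, strong uniqueness is equivalent to the divergence of an Osgood integral.

**TABLE OF CONTENTS**

1. Introduction.
2. Existence of Tangents without Convexity.
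3. The Osgood Condition.
4. Subequations Defined by Eigenvalues.
5. Homogeneity and Uniqueness in the Convex Case.
6. Strong Uniqueness in the Convex Case.

## 1. Introduction.

This paper gives necessary and sufficient conditions for the uniqueness of tangents, in the setting of Harvey and Lawson [HL₁], [HL₂]. Let $S$ be the unit sphere in $\mathbb R^n$, $n\ge2$. Write $P_V$ for orthogonal projection onto a subspace $V$, and $P_e=P_{\mathbb Re}$. Throughout, $F\subset \mathrm{Sym}^2(\mathbb R^n)$ is a closed set with three properties.

(i) (Positivity) If $A\in F$ and $B\ge A$, then $B\in F$.

(ii) (Cone Property) $tF\subset F$ for $t\geq0$.

(iii) (Riesz Characteristic $p$) $\Gamma_e\equiv I-pP_e\in\partial F$ for all $e\in S$.

We call $F$ **ST-invariant** if it is preserved by a subgroup of $\mathrm O(n)$ which is transitive on $S$. This is a standing hypothesis in [HL₁]. Here it is assumed only where stated.

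An upper semi-continuous function $u\not\equiv-\infty$ is **$F$-subharmonic** if $D^2u\in F$ in the viscosity sense. The basic example is the Riesz kernel $K=K(|x|)$. Here $K(r)$ is $r^{2-p}$, $\log r$ or $-r^{2-p}$, according as $p<2$, $p=2$ or $p>2$. Its Hessian is a positive multiple of $\Gamma_{x/|x|}$.

Set $M(u,r)=\sup_{|x|\le r}u$. The **tangential flow** is
$$u_r(x)=\begin{cases} r^{p-2}(u(rx)-u(0)) & p<2,\\ u(rx)-M(u,r) & p=2,\\ r^{p-2}u(rx) & p>2.\end{cases}$$
A **tangent** to $u$ at $0$ is an $F$-subharmonic function on $\mathbb R^n$ which is the limit, locally in measure, of a sequence $u_{r_j}$ with $r_j\downarrow0$.

In [HL₁] tangents were defined, and shown to exist, when $F$ is convex or $p<2$. The two definitions agree there, because the flow is precompact in $L^1_{\rm loc}$. Neither restriction is needed.

**THEOREM 1.1. (Existence of Tangents).** *There is $q=q(n,p)>0$ such that, for every $F$-subharmonic $u$ near $0$, each sequence $u_{r_j}$ with $r_j\downarrow0$ has a subsequence converging in $L^q_{\rm loc}$ to a tangent. Every tangent $U$ satisfies $M(U,r)=\Theta K(r)$, where $\Theta\ge0$ is the density of $u$ at $0$.*

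Following [HL₁], we consider three properties of $F$, each required of every $u$.

- **Homogeneity:** every tangent is fixed by the flow.
- **Uniqueness:** there is only one tangent.
- **Strong uniqueness:** the only tangent is $\Theta K$.

The Strong Uniqueness Theorem of [HL₁] covers the convex $\mathrm O(n)$-invariant subequations and their complex and quaternionic analogues, except for the Monge–Ampère cones $\mathcal P,\mathcal P^{\mathbb C},\mathcal P^{\mathbb H}$. Part II [HL₂] treats the geometric subequations $F(\mathbb G)=\{A:\operatorname{tr}_WA\ge0\ \ \forall\, W\in\mathbb G\}$, where $\mathbb G$ is a compact invariant set of $p$-planes. For these it proves homogeneity, uniqueness when $p>2$, and strong uniqueness under a transitivity hypothesis.

We decide all three properties for every convex ST-invariant $F$. Call $F$ **rigid** if the only positive definite symmetric matrices $T$ with
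$$T\,\Gamma_e\,T\in F\qquad\text{for all } e\in S \tag{1.1}$$
are the scalar ones. Condition (1.1) says that $K(|Tx|)$ is $F$-subharmonic.

**THEOREM 1.2. (The Convex Case).** *Suppose $F$ is convex and ST-invariant.*

*(a) Homogeneity of tangents always holds.*

*(b) Uniqueness holds if and only if $p\ne2$ or $F$ is rigid.*

*(c) Strong uniqueness holds if and only if $F$ is rigid.*

Non-rigid subequations are rare. A **Hopf fibration** of $\mathbb R^n$ is a family of $k$-dimensional subspaces, the fibres, congruent to one of the following: the lines in $\mathbb R^m$, $\mathbb C^m$ or $\mathbb H^m$ with $m\geq2$, or the octonionic lines in $\mathbb O^2$. Let $k(n)$ be the largest possible $k$. It is $8$ for $n=16$, it is $4$ for the other multiples of $4$ with $n\ge 8$, it is $2$ for the other even $n\ge4$, and it is $1$ otherwise.

**THEOREM 1.3. (The Exceptional Cases).** *Let $G\subset \mathrm{SO}(n)$ be compact, connected and transitive on $S$.*

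*(a) Suppose $F$ is convex, $G$-invariant and not rigid. Then $G$ preserves a Hopf fibration with $k\ge p$, and (1.1) holds with $T=I+\epsilon P_V$ for each fibre $V$ and all small $|\epsilon|$.*

*(b) Strong uniqueness holds for all convex ST-invariant subequations of characteristic $p$ on $\mathbb R^n$ if and only if $p>k(n)$.*

*(c) For a $G$-invariant $\mathbb G$, strong uniqueness fails for $F(\mathbb G)$ if and only if there is a Hopf fibration such that each plane of $\mathbb G$ lies in a fibre.*

In particular, in the convex case strong uniqueness holds whenever $p>8$, and whenever $n$ is odd and $p>1$.

Next we remove convexity from the theorem of [HL₁]. Let $\mathbb K=\mathbb R,\mathbb C$ or $\mathbb H$, with $k=\dim_{\mathbb R}\mathbb K$, and let $\mathbb R^n=\mathbb K^m$, $m\ge 2$. Let $E\subset\mathbb R^m$ be a closed, permutation-invariant cone with $E+\mathbb R^m_+\subset E$. Let $F$ consist of the matrices whose $\mathbb K$-hermitian part has its eigenvalue vector in $E$.

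Then $p=kp_0$, where $(1-p_0,1,\dots,1)\in\partial E$. The value $p_0=1$ gives exactly the three Monge–Ampère cones. Set
$$f(s)=\sup\{t:\ (1-p_0+s,\ 1-t,\ 1,\dots,1)\in E\}.$$

**THEOREM 1.4. (The Eigenvalue Case).** *Suppose $F$ is as above, not necessarily convex, with $1<p_0<\infty$. The following are equivalent.*

*(1) $\displaystyle\int_{0^+}\frac{ds}{f(s)}=\infty$.*

*(2) Strong uniqueness holds.*

*(3) Uniqueness holds.*

*(4) Homogeneity holds.*

*(5) Every tangent is $F$-maximal on $\mathbb R^n-\{0\}$.*

Recall that $U$ is $F$-maximal if each $F$-subharmonic function which is $\le U$ outside a compact set is $\le U$ everywhere.

Convexity cannot be dropped from Theorem 1.2(a), by Theorem 1.4. Neither can ST-invariance, by Example 5.3.

One case is left open. Suppose $F$ is non-convex, has only unitary, symplectic or $\mathrm{Spin}_9$ symmetry, and is not defined by eigenvalues. Then we obtain existence and a sufficient condition for strong uniqueness (Theorem 3.1), but not a characterization.

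### Related Work

Armstrong, Sirakov and Smart [ASS] proved strong uniqueness for *solutions* of uniformly elliptic cone equations. The idea of touching a blow-up with the fundamental solution and applying a strong maximum principle is taken from there. An Osgood integral characterizes the ordinary strong maximum principle in [HL₃], and the barriers in Sections 3 and 4 adapt that idea to the Riesz kernel. Averaging over the symmetry group is used in [HL₁, §13]. Non-uniqueness for plurisubharmonic functions is due to Kiselman [K], and Theorem 1.2(b) extends it.

Chu [Ch] studied the singular strata of subsolutions for convex ST-invariant $F$ with $p\geq 2$. He bounded their dimensions assuming homogeneity, and proved them rectifiable assuming uniqueness. By Theorem 1.2 the first assumption always holds, and the second holds for $p>2$.

## 2. Existence of Tangents without Convexity.

All balls are closed. The first lemma is one half of [HL₁, Prop. 3.13], with a proof that uses no invariance.

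**Lemma 2.1.** *Every $A\in F$ satisfies $\lambda_{\min}(A)+(p-1)\lambda_{\max}(A)\ge0$.*

**Proof.** Otherwise there is $\mu>\max\{\lambda_{\max},0\}$ with $\lambda_{\min}+(p-1)\mu<0$. If $e$ is a unit eigenvector for $\lambda_{\min}$, then $\mu\Gamma_e-A$ is positive definite. So $\Gamma_e\in\operatorname{Int}F$, contrary to (iii). ∎

The cone defined by this inequality is $\mathrm O(n)$-invariant of characteristic $p$. Hence, by [HL₁, Lemma 6.1 and Thm. 6.4], $M(u,r)$ is an increasing convex function of $K(r)$. The **density** $\Theta=\Theta(u,0)$ is the infimum of its slopes. The definition of the flow then gives
$$\lim_{r\to0}M(u_r,\rho)=\Theta K(\rho)\qquad\text{for all }\rho>0. \tag{2.1}$$

**Lemma 2.2. (Weak Harnack Inequality).** *There are $q_0\in(0,1]$ and $C$, depending only on $n$ and $p$, such that if $v\le0$ is $F$-subharmonic near $B_{4n\rho}(x)$, then*
$$\frac1{|B_\rho|}\int_{B_\rho(x)}|v|^{q_0}\le C\,\Big|\sup_{B_\rho(x)}v\Big|^{q_0}.$$

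**Proof.** By Lemma 2.1, each $A\in F$ satisfies $\operatorname{tr}A^-\le np\operatorname{tr}A^+$. So $-v$ is a non-negative supersolution of Pucci's minimal equation with ellipticity constants $1$ and $np$. For continuous $v$ the assertion is therefore the Krylov–Safonov inequality [CC, Thm. 4.8(1)].

In general, apply that inequality to the sup-convolutions of $\max\{v,-N\}$. These are continuous, $F$-subharmonic and $\le0$. Then pass to the decreasing limits. ∎

**Proposition 2.3. (Compactness).** *Let $v_j$ be $F$-subharmonic on balls which exhaust $\mathbb R^n$. Suppose that for each $\rho$ the numbers $M(v_j,\rho)$ are bounded for large $j$. Then there are a subsequence and an $F$-subharmonic function $U$ on $\mathbb R^n$ such that $v_j\to U$ in $L^{q_0/2}_{\rm loc}$, and*
$$\limsup_j\,\sup_Bv_j\le\sup_BU,\qquad \sup_{B'}U\le\liminf_j\,\sup_Bv_j \tag{2.2}$$
*for all balls $B'\subset\operatorname{Int}B$. Moreover, $F$-subharmonic functions which agree almost everywhere are equal.*

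**Proof.** By the compactness theorem for $\Gamma$-convergence [D, Thm. 8.5], there are a subsequence and an upper semi-continuous $U$ with the following property. We have $\limsup v_j(x_j)\le U(x)$ whenever $x_j\to x$, and for each $x$ some sequence $x_j\to x$ has $v_j(x_j)\to U(x)$. This gives (2.2). Also, $U$ is $F$-subharmonic by the stability of viscosity subsolutions [CIL, Lemma 6.1].

Fix $R$. Lemma 2.2, applied to $v_j-M(v_j,5nR)$ and to $U-M(U,5nR)$, bounds the $v_j$ and $U$ in $L^{q_0}(B_R)$. In particular $U>-\infty$ almost everywhere.

Let $\epsilon>0$ and $U(x)>-\infty$. For all small $\rho$ we have $U<U(x)+\epsilon$ on $B_{5n\rho}(x)$. By (2.2), for large $j$ the functions $v_j-U(x)-\epsilon$ and $U-U(x)-\epsilon$ are both negative on $B_{5n\rho}(x)$, with supremum $>-2\epsilon$ on $B_\rho(x)$. Lemma 2.2 gives
$$\int_{B_\rho(x)}|v_j-U|^{q_0}\le 2C(2\epsilon)^{q_0}|B_\rho|.$$
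By Vitali's theorem, finitely many disjoint balls of this kind fill $B_R$ up to a set of measure $<\epsilon$. Hence $v_j\to U$ in measure on $B_R$. The $L^{q_0}$ bound then gives convergence in $L^{q_0/2}$.

The same use of Lemma 2.2 shows that any $F$-subharmonic $U$ satisfies $U(x)=\lim_{\rho\to0}\operatorname{ess\,sup}_{B_\rho(x)}U$. This proves the last assertion. ∎

**Proof of Theorem 1.1.** By (2.1), Proposition 2.3 applies to $v_j=u_{r_j}$, and every tangent arises as such a limit. Then (2.1) and (2.2) give $M(U,\rho)=\Theta K(\rho)$. ∎

If $\Theta=0$, then $U\le0$ has supremum $0$ on every ball about the origin, and $U=0$ by Lemma 2.2. If $\Theta>0$, then $U\le\Theta K$, with equality somewhere on each sphere about the origin.

**Remark 2.4.** One cannot take $q=1$ in general. The function $K(|(x_1,x_2)|)$ is subharmonic for the cone in Lemma 2.1 [HL₁, Example 13.14], and it is not locally integrable when $p\ge4$.

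## 3. The Osgood Condition.

For $s>0$ define
$$\omega(s)=\sup\{t\geq 0:\ \Gamma_e+sI-tP_\nu\in F\ \text{ for some } e,\nu\in S\}.$$
This function is increasing. By positivity and Lemma 2.1, $s\le\omega(s)\le p(1+s)$.

**THEOREM 3.1.** *If $\int_{0^+}ds/\omega(s)=\infty$, then strong uniqueness holds for $F$.*

**Proof.** Let $U$ be a tangent. We may assume $\Theta=1$. Then $U\le K$, and $Z=\{x\ne0:U=K\}$ is non-empty and closed in $\mathbb R^n-\{0\}$.

Suppose $Z$ is not all of this connected set. Then some ball $B=B_R(y)\subset\mathbb R^n-\{0\}$ meets $Z$ in a single point $x_0\in\partial B$. Fix a ball $N=B_\delta(x_0)$ containing neither $0$ nor $y$.

On $N$ write $D^2K=a(x)\Gamma_e$ with $e=x/|x|$. Choose $C$ with $a\le C$ and $(a|x-y|)^{-1}\le C$ on $N$. The function $\tilde\omega(s)=\frac2s\int_s^{2s}\omega$ is continuous and lies between $2\omega(s)$ and $2\omega(2s)$. So $\int_{0^+}ds/\tilde\omega=\infty$. Consequently, for each $\eta>0$ the problem
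$$\kappa'=C\tilde\omega(C\kappa),\qquad\kappa(\delta)=\eta$$
has a solution on $[-\delta,\delta]$ with $0<\kappa\le\eta$.

Let $h(\tau)=\int_0^\tau\kappa$ and $\Phi=K-h(R-|x-y|)$. With $\nu=(x-y)/|x-y|$,
$$D^2\Phi=a\Gamma_e-\kappa'P_\nu+\frac{\kappa}{|x-y|}(I-P_\nu)\ \le\ a\big[\Gamma_e+C\kappa I-\tilde\omega(C\kappa)P_\nu\big].$$
Since $\tilde\omega>\omega$, we have $D^2\Phi\notin F$ throughout $N$.

On the compact set $\partial N\cap B$ the function $U-K$ has a negative maximum. Since $h\le\eta\delta$, we get $U<\Phi$ there for small $\eta$. On $\partial N-B$ we have $h<0$, so again $U<\Phi$. But $U(x_0)=\Phi(x_0)$. Hence $U-\Phi$ has an interior maximum in $N$, and $D^2\Phi\in F$ at that point. This is a contradiction. ∎

The discreteness theorem [HL₁, Thm. 14.1] now extends to the non-convex case.

**Corollary 3.2. (High Density Sets).** *Suppose $p>1$ and strong uniqueness holds for $F$. If $u$ is $F$-subharmonic on a domain and $c>0$, then $\{x:\Theta(u,x)\ge c\}$ is discrete.*

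**Proof.** Suppose $x_j\to0$ with $x_j\neq0$ and $\Theta(u,x_j)\ge c$. Put $r_j=|x_j|$, and assume $\sigma_j=x_j/r_j$ converges. The function $v_j=u_{r_j}$ has density $\ge c$ at $\sigma_j$, so for $0<\rho<1/2$,
$$\sup_{B_{2\rho}(\sigma_j)}v_j-\sup_{B_\rho(\sigma_j)}v_j\ \ge\ c\,(K(2\rho)-K(\rho)).$$
By (2.2), along a subsequence the left side tends to $\Theta(u,0)\,(K(1+2\rho)-K(1+\rho))=O(\rho)$. The right side is a positive multiple of $\rho^{2-p}$. This is impossible for small $\rho$. ∎

## 4. Subequations Defined by Eigenvalues.

We will use the Hessian in polar coordinates $x=\exp(t)\sigma$, $\sigma\in S$. Let $\nabla$ denote covariant differentiation on $S$, and let $a\circ b=\frac12(a\otimes b+b\otimes a)$. Then
$$|x|^2D^2w=w_{tt}P_\sigma+w_t(I-2P_\sigma)+2\sigma\circ\nabla(w_t-w)+\nabla^2w. \tag{4.1}$$

Let $F$, $E$ and $f$ be as in Theorem 1.4. The function $f$ is increasing, and it is finite by Lemma 2.1. Comparison with multiples of $(1-p_0,1,\dots,1)$ shows that $f(s)\ge s/(p_0-1)$ for $0\le s\le p_0-1$. Note that the hermitian part of $P_\nu$ is $\frac1kP_{\mathbb K\nu}$.

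**Proof that (1) implies (2)–(5).** Suppose $\Gamma_e+sI-tP_\nu\in F$ with $s\leq1$. Its hermitian part is $(1+s)I-p_0P_{\mathbb Ke}-\frac tkP_{\mathbb K\nu}$. The eigenvalues of this matrix are
$$(1+s-\mu_1,\ 1+s-\mu_2,\ 1+s,\dots,1+s),$$
where $\mu_1\ge p_0$, $\ \mu_1\ge\mu_2\ge0$ and $\mu_1+\mu_2=p_0+t/k$.

Lemma 2.1, applied to $E$, gives $\mu_1\le p_0(1+s)$. Raising the first eigenvalue to $1+s-p_0$ and dividing by $1+s$ gives $\mu_2\le2f(p_0s)$. Therefore
$$\omega(s)\le k\,(p_0s+2f(p_0s))\le Cf(p_0s)$$
for small $s$, and Theorem 3.1 yields (2).

Statements (3) and (4) follow at once. So does (5), because $\Theta K$ is $F$-harmonic off the origin, hence maximal [HL₁, Prop. 8.3]. ∎

**Proof that (2)–(5) fail when (1) fails.** We bend the Riesz kernel inside a thin cone about a $\mathbb K$-line.

*Step 1. The Hessian.* Write $x=(x_1,x')\in\mathbb K\times\mathbb K^{m-1}$ and $\theta=\arctan(|x'|/|x_1|)$. Let $h(\theta)$ be of class $C^2$, with $h''\ge0$ and $\kappa\equiv-h'\in[0,1]$. By (4.1), the Hessian of $K(|x|\exp(-h))$ along the ray through $e\in S$ is a positive multiple of
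$$X=\Gamma_e-\nabla^2h+2(p-1)\,e\circ\nabla h+(2-p)\nabla h\otimes\nabla h.$$

Suppose $0<\theta\le\pi/4$ at $e=(x_1,x')$, and put $\nu=\nabla\theta$. Then $\nu\perp\mathbb Ke$, and $W\equiv\mathbb Ke\oplus\mathbb K\nu$ equals $\mathbb K(x_1,0)\oplus\mathbb K(0,x')$. Moreover
$$\nabla^2\theta=\cot\theta\,P_{T'}-\tan\theta\,P_{T_1},$$
where $T'=\{(0,y):y\perp x'\}\supset W^\perp$ and $T_1=\{(y,0):y\perp x_1\}\subset W$. With $\beta=\kappa\cot\theta$ and a constant $C=C(p)$, it follows that
$$X\ \ge\ \Gamma_e-h''P_\nu+\beta P_{W^\perp}-C\kappa P_W.$$
The hermitian part of the right side has eigenvalues
$$(1-p_0-C\kappa,\ \ 1-h''/k-C\kappa,\ \ 1+\beta,\dots,1+\beta).$$

Since $p_0>1$, we can fix $\theta_0\in(0,\pi/4]$ with $(p_0-1)\cot\theta_0\ge C+4$. Put $C'=C+\cot(\theta_0/2)$. Suppose $\theta_0/2\le\theta\le\theta_0$ and $\beta\le1$. After division by $1+\beta$, the eigenvalue vector dominates
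$$(1-p_0+2\kappa,\ \ 1-h''-C'\kappa,\ \ 1,\dots,1).$$

Now suppose also that $\kappa>0$ and $h''+C'\kappa<f(\kappa)$. Then the last vector strictly dominates $(1-\epsilon)(1-p_0+\kappa,1-f(\kappa),1,\dots,1)\in E$ for small $\epsilon>0$. In this range, therefore,
$$\kappa>0\ \text{ and }\ h''+C'\kappa<f(\kappa)\quad\Longrightarrow\quad X\in\operatorname{Int}F. \tag{4.2}$$

*Step 2. The profile.* Set $\tilde f(s)=\min\{\sqrt s,\ \frac1s\int_{s/2}^sf\}$. This function is continuous and positive, it tends to $0$ at $0$, and $\tilde f\le f/2$. Since (1) fails, $\int_{0^+}ds/\tilde f<\infty$.

Put $\kappa=0$ for $\theta\ge\theta_0$. For $\theta$ slightly less than $\theta_0$, define $\kappa$ by
$$\int_0^{\kappa(\theta)}\frac{ds}{\tilde f(s)}=\theta_0-\theta.$$
Then $h(\theta)=\int_\theta^{\pi/2}\kappa$ is of class $C^2$, and $h''=\tilde f(\kappa)$.

We also have $s/f(s)\le\int_0^s d\tau/f(\tau)\to0$ as $s\to0$. So all the hypotheses for (4.2) hold on some interval $[\theta_1,\theta_0)$. For $\theta\ge\theta_0$ we have $X=\Gamma_e\in F$.

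*Step 3. The function.* Fix $0<b<h(\theta_1)$. Let $h_b=\min\{h,b\}$ for $\theta\ge\theta_1$, and $h_b=b$ for $\theta\le\theta_1$. Then $K(|x|\exp(-h_b))$ is $F$-subharmonic off the origin. Indeed, it is locally either $K(|x|\exp(-b))$, or the maximum of that function and $K(|x|\exp(-h))$.

Choose a smooth $\zeta(\theta)\not\equiv0$ with compact support in $\{0<h_b<b\}$, and set
$$U(x)=K\Big(|x|\exp\big(-h_b(\theta)-\epsilon\,\zeta(\theta)\sin\log|x|\big)\Big).$$
Over the support of $\zeta$, the Hessian of $U$ lies in $\operatorname{Int}F$ for small $\epsilon>0$. This follows from (4.2) and compactness modulo the dilation by $\exp(2\pi)$.

At the origin there are no test functions, since either $U(0)=-\infty$, or $U(0)=0$ and $U\ge c|x|^{2-p}$ with $p>1$. So $U$ is $F$-subharmonic on $\mathbb R^n$.

For small $\epsilon$ we have $U\le K$, with equality where $\theta\ge\theta_0$. Thus $M(U,r)=K(r)$, and $U_r=U$ for $r=\exp(-2\pi j)$, $j\in\mathbb Z$. It follows that $U$ and every $U_r$ are tangents to $U$. Since $U$ is not homogeneous, (2), (3) and (4) fail. A small non-negative bump can be added to $U$ where its Hessian lies in $\operatorname{Int}F$, so (5) fails as well. ∎

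**Remark 4.1.** For $\mathbb K=\mathbb R$, the proof only compares Hessians with matrices $aP_e+bP_\nu+cI$, where $e,\nu$ are orthonormal. So Theorem 1.4 also holds for every $F$ with $p>1$ which is invariant under $\mathrm G_2$ or $\mathrm{Spin}_7$, these groups being transitive on orthonormal pairs.

**Example 4.2. (Convex Cones).** If $E$ is convex, average the last $m-1$ coordinates and apply Lemma 2.1. This gives $f(s)\le(m-1)s/(p_0-1)$ for small $s$. So Theorem 1.4 contains the Strong Uniqueness Theorem of [HL₁].

**Example 4.3. (Trace Powers).** Let $E=\{\sum\operatorname{sign}(\lambda_i)|\lambda_i|^\gamma\ge0\}$ with $\gamma>0$. By the implicit function theorem $f(s)=O(s)$, so strong uniqueness holds.

**Example 4.4. (Branches).** Fix an integer $2\le\ell<m$. Let $E$ require the $j$-th smallest $\ell$-fold sum of eigenvalues to be $\ge0$, where $j\le\binom{m-1}{\ell-1}$. Then $p_0=\ell$. Exactly $\binom{m-2}{\ell-2}$ of the sums in the definition of $f$ involve both of the first two coordinates, and these equal $s-t$. For small $s$ we get $f(s)=s$ if $j\le\binom{m-2}{\ell-2}$, and $f(s)\ge\ell$ otherwise. So strong uniqueness holds exactly for the first $\binom{m-2}{\ell-2}$ branches.

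## 5. Homogeneity and Uniqueness in the Convex Case.

In Sections 5 and 6, $F$ is convex and invariant under a transitive group $G$. Passing to the identity component of its closure, we take $G$ compact and connected. Let $F^\circ=\{A:\langle A,X\rangle\ge0\ \ \forall X\in F\}$, where $\langle A,X\rangle=\operatorname{tr}AX$.

We use three facts from [HL₁].

- Each $F$-subharmonic $u$ is locally integrable, and $\langle A,D^2u\rangle\ge0$ as a distribution for all $A\in F^\circ$ (Thm. 9.5).
- Tangents are limits of the flow in $L^1_{\rm loc}$ (Thm. 11.1).
- The average of a tangent over $\{|x|=r\}$ is $c_1K(r)+c_2$. If $p\neq2$ then $c_2=0$, and if $p=2$ then $c_1=\Theta$ (Thm. 10.1).

The plan is to replace $F$ by a single linear operator which separates variables.

**Lemma 5.1.** *There is a smooth $G$-equivariant map $A:S\to F^\circ$ with $0\le A(e)\le I$, $\ \operatorname{tr}A(e)=p$ and $A(e)e=e$.*

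**Proof.** Fix $e_0\in S$. Since $\Gamma_{e_0}\in\partial F$, some non-zero $A\in F^\circ$ has $\langle A,\Gamma_{e_0}\rangle=0$. Positivity gives $A\ge0$, and we normalize $\operatorname{tr}A=p$.

Then $\langle A,\Gamma_e\rangle=p(1-\langle Ae,e\rangle)\ge0$ for all $e\in S$, with equality at $e_0$. Hence $A\le I$ and $Ae_0=e_0$. Average $A$ over the stabilizer of $e_0$, and extend equivariantly. ∎

Set $Lw=\langle A(x/|x|),D^2w\rangle$. If $u$ is $F$-subharmonic, then $Lu\ge0$ off the origin, as one sees by mollifying $u$. By (4.1),
$$|x|^2Lw=w_{tt}+(p-2)w_t+\Lambda w,\qquad \Lambda g\equiv\langle A(\sigma),\nabla^2g\rangle. \tag{5.1}$$

Let $\mathcal H_\alpha$ be the $G$-isotypic components of $L^2(S)$. By the Peter–Weyl theorem they are finite-dimensional spaces of smooth functions, with dense span in $C(S)$. Both $\Lambda$ and its formal adjoint $\Lambda^*$ commute with $G$, so they preserve each $\mathcal H_\alpha$.

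**Lemma 5.2.** *We have $\Lambda^*1=0$ and $\int_Sg\,\Lambda g\le0$ for all smooth $g$. On each $\mathcal H_\alpha$, $\ker\Lambda=\ker\Lambda^*$.*

**Proof.** The function $\Lambda^*1$ is $G$-invariant, hence constant. Its integral is $\int\Lambda1=0$, so it vanishes. Integrating $\Lambda(g^2)=2g\Lambda g+2\langle A\nabla g,\nabla g\rangle$ gives the inequality. Thus $\Lambda+\Lambda^*\le0$. If $\Lambda g=0$ or $\Lambda^*g=0$, then $g$ is a null vector of this semi-definite operator, so $(\Lambda+\Lambda^*)g=0$. ∎

**Proof of Theorem 1.2(a).** Let $U$ be a tangent. Integrate (5.1) over $S$. Since $\Lambda^*1=0$ and the spherical average of $U$ is an affine function of $K$, the non-negative measure $LU$ has total mass zero. So $LU=0$ off the origin.

Put $w=|x|^{p-2}U$ if $p\ne2$, and $w=U-\Theta\log|x|$ if $p=2$. In both cases
$$w_{tt}+(2-p)w_t+\Lambda w=0\qquad\text{on }\mathbb R\times S.$$
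The function $w$ is bounded above because $U\le\Theta K$, and its average over $S$ does not depend on $t$. So $w(t,\cdot)$ is bounded in $L^1(S)$.

The projection $w_\alpha(t)$ of $w$ to $\mathcal H_\alpha$ is therefore a bounded solution, on all of $\mathbb R$, of a constant coefficient linear system. It is thus a finite sum of solutions $\exp(i\tau t)\xi$ with $\tau$ real and $\xi\ne0$. Each of these satisfies
$$\Lambda\xi=(\tau^2-i(2-p)\tau)\,\xi.$$
Lemma 5.2 gives $\tau^2|\xi|^2=\operatorname{Re}\langle\Lambda\xi,\xi\rangle\le0$. So $\tau=0$ and $\Lambda\xi=0$.

Hence each $w_\alpha$ is a constant element of $\ker\Lambda$, and $w$ does not depend on $t$. This means that $U_r=U$ almost everywhere, and so everywhere. ∎

**Proof of uniqueness for $p\neq2$.** If $p<2$, assume $u(0)=0$. Let $\phi\ge0$ be smooth with $\Lambda^*\phi=0$, and set
$$u_\phi(r)=\int_Su(r\sigma)\phi(\sigma)\,d\sigma.$$
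By (5.1), $u_\phi$ agrees almost everywhere with a convex function of $K(r)$, and we identify it with that function.

If $p>2$, then $K(r)\to-\infty$ as $r\to0$. If $p<2$, then $K(r)\to0$, and $u_\phi(r)\to0$ because $u$ is continuous [HL₁, Thm. 15.1]. In either case convexity shows that
$$\ell(\phi)=\lim_{r\to0}\frac{u_\phi(r)}{K(r)}$$
exists in $[-\infty,\infty]$.

Let $U=K(|x|)g(\sigma)$ be any tangent. Since $(u_r)_\phi(\rho)=K(\rho)\,u_\phi(r\rho)/K(r\rho)$, convergence in $L^1_{\rm loc}$ gives $\int_Sg\phi=\ell(\phi)$.

Adding constants to $\phi$, we conclude that $u$ determines $\int_S g\phi$ for every $\phi\in\mathcal H_\alpha\cap\ker\Lambda^*$. By the previous proof and Lemma 5.2, the projection of $g$ to $\mathcal H_\alpha$ lies in this very space. So $u$ determines $g$. ∎

**Example 5.3. (ST-Invariance is Needed).** Let $n\ge3$ and $1<p<2$. Define a convex cone $F$ by requiring $\langle A,X\rangle\ge0$ for all $A=P_e+(p-1)P_v$, where $e,v$ are orthonormal and $v_n=0$. For $\sigma\in S$ put $\delta^2=1-\langle e,\sigma\rangle^2$. Then $\langle A,\Gamma_\sigma\rangle\ge p(2-p)\delta^2$, with equality when $e=\sigma$. So (i)–(iii) hold.

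Let $\psi=x_n^4\,|x|^{-2-p}(1+\eta\sin\log|x|)$. At $x=r\sigma$, for $\eta=0$ and $e=\sigma$, one computes $r^p\langle A,D^2\psi\rangle=-4(p-1)\sigma_n^4$. We also have $r^p|D^2\psi|\le C\sigma_n^2$, $\ \|P_e-P_\sigma\|=\delta$, $\ |\langle v,\sigma\rangle|\le\delta$, and $\partial_vx_n=0$. So for small $\eta>0$,
$$r^p\langle A,D^2\psi\rangle\le-3(p-1)\sigma_n^4+C\delta\sigma_n^2.$$
For $U=K-\epsilon\psi$ with $\epsilon>0$ small, it follows that
$$r^p\langle A,D^2U\rangle\ \ge\ p(2-p)^2\delta^2-C\epsilon\delta\sigma_n^2+3\epsilon(p-1)\sigma_n^4\ \ge\ 0.$$
As in Step 3 of Section 4, $U$ is $F$-subharmonic and is a non-homogeneous tangent to itself.

## 6. Strong Uniqueness in the Convex Case.

Given a Hopf fibration, let $V_e$ be the fibre containing $e\in S$, and let $H_e=V_e^\perp$. We use three standard facts (see [GWZ]).

- The symmetry group of the fibration is transitive on $S$.
- For any two fibres $V,V'$, the function $|P_Vx|$ is constant on $V'\cap S$.
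- Vector fields tangent to $H$, together with their brackets, span $TS$. This follows from O'Neill's curvature formula.

**Lemma 6.1.** *Let $D\ne TS$ be a $G$-invariant integrable distribution on $S$. Then there is a $G$-invariant Hopf fibration with $D_e\subset V_e$ for all $e$.*

**Proof.** The compact connected transitive groups were classified by Montgomery–Samelson and Borel. Their isotropy representations are listed in [Z]. There are three cases.

*Case 1.* $G$ is $\mathrm{SO}(n)$, $\mathrm G_2$ or $\mathrm{Spin}_7$. The isotropy representation is irreducible. So $D=0$, and we take the fibration by real lines.

*Case 2.* $G$ is one of the following:

- $\mathrm U(m)$ with $m\ge2$, or $\mathrm{SU}(m)$ with $m\ge3$;
- $\mathrm{Sp}(m)$, $\mathrm{Sp}(m)\mathrm U(1)$ or $\mathrm{Sp}(m)\mathrm{Sp}(1)$ with $m\ge2$;
- $\mathrm{Spin}_9$.

Then $G$ preserves a Hopf fibration with $k=2$, $4$ or $8$ respectively, and the stabilizer of $e$ is irreducible on $H_e$. Since $\dim H_e>\dim(V_e\cap e^\perp)$, the invariant subspace $D_e$ either lies in $V_e$ or contains $H_e$. In the second event, integrability would force $D=TS$.

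*Case 3.* $G=\mathrm{Sp}(1)$, acting on $S^3$. Then $D$ corresponds to a proper subalgebra of $\mathfrak{sp}(1)$. So $D=0$, or its leaves are the circles of an invariant complex Hopf fibration. ∎

Let $\overline K$ be the positive multiple of $K$ with $D^2\overline K=|x|^{-p}\Gamma_\sigma$. For a smooth function $g$ on $S$, (4.1) gives
$$|x|^pD^2\big(\overline K+|x|^{2-p}g\big)=(1+(2-p)g)\,\Gamma_\sigma+\mathcal Dg,\qquad \mathcal Dg\equiv\nabla^2g-2(p-1)\,\sigma\circ\nabla g. \tag{6.1}$$
Define
$$N_e=\{X:\ \Gamma_e\pm\epsilon X\in F\text{ for some }\epsilon>0\}.$$
By convexity $N_e$ is a linear subspace, and it contains $\Gamma_e$. Moreover $F$ contains a ball in $N_e$ about $\Gamma_e$. By invariance, the radius can be taken independent of $e$.

**Proposition 6.2.** *Suppose some homogeneous $F$-subharmonic function is not radial. Then there is a $G$-invariant Hopf fibration such that, for each $e\in S$,*

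*(1) $N_e$ contains every symmetric form supported on $H_e$, and*

*(2) $\mathcal Dg(e)\in N_e$ for every smooth $g$ which is constant on the fibres.*

**Proof.** Let $\mathcal C$ be the set of $g\in L^1(S)$ such that $\langle A,D^2(\overline K+|x|^{2-p}g)\rangle\ge0$ off the origin for all $A\in F^\circ$. This set is closed, convex and $G$-invariant.

Take the given function, add a large multiple of $\overline K$, and rescale. If $p=2$, also subtract a constant. This produces $g\in\mathcal C$ with $g\ne0$ and $\int_Sg=0$.

*Step 1. Smoothing.* Choose $\alpha$ such that the projection $g_\alpha$ of $g$ to $\mathcal H_\alpha$ is non-zero. Then $g_\alpha$ is non-constant. It is given by $g_\alpha=\int_G\chi(a)\,(a\cdot g)\,da$, where $\chi$ is a real multiple of a character and $\int_G\chi=0$.

For small $\epsilon$, the measures $(1\pm\epsilon\chi)\,da$ are probability measures. Also $\int_G(a\cdot g)\,da=0$. Averaging $g$ against these measures shows that $\pm\epsilon g_\alpha\in\mathcal C$.

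Let $\mathcal E$ be the span of the $G$-orbit of $g_\alpha$. By (6.1),
$$\mathcal D\phi(e)\in N_e\qquad\text{for all }\phi\in\mathcal E\text{ and }e\in S. \tag{6.2}$$

*Step 2. The fibration.* Set $Y_e=\{\nabla\phi(e):\phi\in\mathcal E\}$, and let $D_e$ be its orthogonal complement in $T_eS$. Then $D$ is the kernel of the differential of the evaluation map $S\to\mathcal E^*$. This map is non-constant, and it has constant rank by equivariance. So $D$ is invariant, integrable and not $TS$. Lemma 6.1 gives a Hopf fibration with $D_e\subset V_e$, and hence $H_e\subset Y_e$.

*Step 3. Proof of (1).* Let $\phi_1,\dots,\phi_d$ be an $L^2$-orthonormal basis of $\mathcal E$. The function $\sum\phi_i^2$ is invariant, hence constant. Differentiating it twice gives
$$\sum\phi_i(e)\,\mathcal D\phi_i(e)=-Q,\qquad Q\equiv\sum\nabla\phi_i(e)\otimes\nabla\phi_i(e).$$
By (6.2), $Q\in N_e$. The form $Q$ is positive definite on $Y_e$. So any symmetric $X$ supported on $Y_e$ satisfies $\pm X\ge-cQ$ for some $c>0$, and positivity gives $X\in N_e$. This proves (1), with $Y_e$ in place of $H_e$.

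*Step 4. Proof of (2).* Let $g$ be constant on the fibres. Then $\nabla g(e)\in Y_e$, so some $\phi\in\mathcal E$ has $\nabla\phi(e)=\nabla g(e)$. The function $g-\phi$ has a critical point at $e$, and it is annihilated by every vector field tangent to $D$.

Hence $\nabla^2(g-\phi)(e)$ vanishes on $D_e\times T_eS$. In other words, $\mathcal D(g-\phi)(e)$ is supported on $Y_e$. Step 3 and (6.2) now give $\mathcal Dg(e)\in N_e$. ∎

**Proof of Theorems 1.2(c) and 1.3(a).** The Hessian of $K(|Tx|)$ is a positive multiple of $T\Gamma_eT$, where $e=Tx/|Tx|$. There are no test functions at the origin. So if $F$ is not rigid, some non-radial function $K(|Tx|)$ is $F$-subharmonic. It is its own tangent, up to a constant when $p=2$. Thus strong uniqueness fails.

Conversely, suppose strong uniqueness fails. A radial tangent must equal $\Theta K$ by Theorem 1.1, so some tangent is not radial. It is homogeneous by Theorem 1.2(a), and Proposition 6.2 applies.

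By (6.1), the function $\overline K+|x|^{2-p}g$ is then $F$-subharmonic off the origin whenever $g$ is smooth, constant on the fibres, and small in $C^2$. Let $V$ be a fibre and $T=I+\epsilon P_V$. Then $\overline K(|Tx|)$ has this form, with $g(\sigma)=\overline K(|T\sigma|)-\overline K(1)$. So (1.1) holds for small $|\epsilon|$, and $F$ is not rigid.

It remains to bound $p$. If $A\in F^\circ$ and $\langle A,\Gamma_e\rangle=0$, then $A$ annihilates $N_e$, and in particular $P_{H_e}$. Since $A\ge0$, we obtain
$$A\in F^\circ,\quad\langle A,\Gamma_e\rangle=0\quad\Longrightarrow\quad A\text{ is supported on }V_e. \tag{6.3}$$
For the matrix $A(e)$ of Lemma 5.1, this gives $p=\operatorname{tr}A(e)\le k$. ∎

**Proof of Theorem 1.3(b) and (c).** If $p>k(n)$, strong uniqueness follows from part (a) and Theorem 1.2(c).

Now fix a Hopf fibration with $k\geq p$. Let $F_p$ consist of the matrices whose restriction to every fibre has ordered eigenvalues satisfying
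$$\lambda_1+\dots+\lambda_{[p]}+(p-[p])\lambda_{[p]+1}\ge0.$$
This cone is convex and ST-invariant. The restriction of $\Gamma_e$ to a fibre has the form $I-p\,\xi\otimes\xi$ with $|\xi|\le1$, and $|\xi|=1$ on $V_e$. So $F_p$ has characteristic $p$.

The map $T=I+\epsilon P_V$ is conformal on each fibre. Hence the restriction of $T\Gamma_eT$ to a fibre is a positive multiple of a form of the same type. Thus $F_p$ is not rigid, which proves (b).

If each plane of $\mathbb G$ lies in a fibre, then $F_p\subset F(\mathbb G)$, so $F(\mathbb G)$ is not rigid. Conversely, suppose strong uniqueness fails for $F(\mathbb G)$. Let $W\in\mathbb G$ and $e\in W\cap S$. Then (6.3) applies to $A=P_W$, and shows that $W\subset V_e$. This proves (c). ∎

**Completion of the proof of Theorem 1.2(b).** Uniqueness holds when $p\ne2$ by Section 5, and when $F$ is rigid by part (c). Suppose then that $p=2$ and $F$ is not rigid, so that Proposition 6.2 applies.

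Choose a smooth non-constant $g$ which is constant on the fibres and small in $C^2$, with $|g|\le1$. For $t=\log|x|<0$ set
$$u=t+a(t)\,g(\sigma)+b(t),\qquad a=\sin\log|t|,\qquad b=-3\log|t|.$$
By (4.1),
$$|x|^2D^2u=(1+a'g+b')\,\Gamma_\sigma+a\,\mathcal Dg+(a''g+b'')P_\sigma+2a'\,\sigma\circ\nabla g.$$

We have $2a'\sigma\circ\nabla g\ge-a'^2P_\sigma-\nabla g\otimes\nabla g$. Moreover $|a'|\le1/|t|$, $\ |a''|\le2/t^2$, $\ b'=3/|t|$ and $b''=3/t^2$. Hence $a''g+b''-a'^2\ge0$ and $\lambda\equiv1+a'g+b'\ge1$. It follows that
$$|x|^2D^2u\ \ge\ \lambda\Gamma_\sigma+\big(a\,\mathcal Dg-\nabla g\otimes\nabla g\big).$$
By Proposition 6.2, the term in parentheses is a small element of $N_\sigma$. So $D^2u\in F$, and with $u(0)=-\infty$ the function $u$ is $F$-subharmonic on $\{|x|<1\}$.

For each $c\in[-1,1]$ there is a sequence $t_j\to-\infty$ with $a(t_j)=c$. Since $a'$ and $b'$ tend to $0$, the flow along $r_j=\exp(t_j)$ converges to
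$$\log|x|+cg-\max_S(cg).$$
These tangents are distinct for distinct $c$, so uniqueness fails. ∎

## REFERENCES

[ASS] S. N. Armstrong, B. Sirakov and C. K. Smart, *Fundamental solutions of homogeneous fully nonlinear elliptic equations*, Comm. Pure Appl. Math. **64** (2011), 737–777.

[CC] L. Caffarelli and X. Cabré, Fully Nonlinear Elliptic Equations, Amer. Math. Soc. Colloq. Publ. 43, 1995.

[Ch] J. Chu, *Quantitative stratification of $F$-subharmonic functions*, arXiv:1610.09946.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. **27** (1992), 1–67.

[D] G. Dal Maso, An Introduction to $\Gamma$-Convergence, Birkhäuser, 1993.

[GWZ] H. Gluck, F. Warner and W. Ziller, *The geometry of the Hopf fibrations*, Enseign. Math. **32** (1986), 173–198.

[HL₁] F. R. Harvey and H. B. Lawson, Jr., *Tangents to subsolutions: existence and uniqueness, Part I*, Ann. Fac. Sci. Toulouse Math. **27** (2018), 777–848. Statements are numbered as in arXiv:1408.5797.

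[HL₂] F. R. Harvey and H. B. Lawson, Jr., *Tangents to subsolutions: existence and uniqueness, Part II*, arXiv:1408.5851.

[HL₃] F. R. Harvey and H. B. Lawson, Jr., *Characterizing the strong maximum principle for constant coefficient subequations*, Rend. Mat. Appl. **37** (2016), 63–104.

[K] C. O. Kiselman, *Tangents of plurisubharmonic functions*, International Symposium in Memory of Hua Loo Keng, Vol. II, Springer, 1991, 157–167.

[Z] W. Ziller, *Homogeneous Einstein metrics on spheres and projective spaces*, Math. Ann. **259** (1982), 351–358.
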